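\documentclass[a4paper,11pt]{article}
\usepackage[top=80pt, bottom=90pt, left=70pt, right=70pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bigO}[1]{\mathrm{O}(#1)}
\newcommand{\Is}{I^{\mathtt{s}}}
\newcommand{\It}{I^{\mathtt{t}}}

\begin{document}
\title{A short proof for independent set reconfiguration on polytrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textsc{Directed Token Sliding}, tokens occupy an independent set of a digraph and have to reach a prescribed independent set by sliding along arcs, one at a time, without ever becoming adjacent.
Ito et al.~[MFCS 2022] proved that on polytrees the problem is decidable in linear time, that all reconfiguration sequences of a yes-instance are equally long, and that one of them can be found in quadratic time.

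We give a short, self-contained proof of this theorem.
Instead of assigning paths to tokens, we order the moves at each vertex separately and then merge these orders across the arcs of the tree, one arc at a time.
The merging step is also the construction algorithm, and it runs in time linear in the size of the tree plus the length of the output.
\end{abstract}

\section{Introduction}
A reconfiguration problem asks whether one feasible solution can be turned into another by small changes that preserve feasibility.
A standard example is \textsc{Token Sliding}~\cite{HD05}, where the solutions are the independent sets of a graph, viewed as placements of tokens, and a change slides one token along an edge.

Ito, Iwamasa, Kobayashi, Nakahata, Otachi, Takahashi, and Wasa~\cite{IIKNOTW22} introduced the variant \textsc{Directed Token Sliding}, in which tokens must follow the directions of the arcs of a digraph.
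Their main theorem concerns polytrees, that is, orientations of trees.
On a polytree with vertex set $V$, the problem can be decided in $\bigO{|V|}$ time.
Moreover, the reconfiguration sequences of a yes-instance have a common length $\ell$, and one of them can be found in $\bigO{|V|^2}$ time.

Most of their proof is spent on showing that certain necessary conditions are sufficient.
They characterize when the tokens can be routed along directed paths, and eliminate the tokens that move at most once by a separate reduction.
They then uncross the paths of the remaining tokens and prove, by analyzing a minimal cycle, that a precedence relation on these paths is acyclic.
One greedy algorithm tests the conditions, and a second one finds uncrossed paths.

In this paper, we prove the whole theorem without following any token along its path.
We fix the order of the moves at each vertex, and show that schedules for two adjacent subtrees can be interleaved (Lemma~\ref{lem:merge}).
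Only one arc joins the subtrees, so only its two endpoints need attention.
This lemma takes the place of the path systems, the reduction, the uncrossing, the acyclicity proof, and the second greedy algorithm.
It also refines the construction time to $\bigO{|V|+\ell}$.
The conditions are tested by a routine dynamic program with four states.

The conditions themselves are a reformulation of those of Ito et al.
The arc weights $w$ and conditions (C1) and (C2) below are theirs.
The matchings $F$ and $L$ correspond to their mappings $f$ and $g$, and the exceptional arcs permitted by (C5) are their blocking arcs.
Our contribution is the proof of sufficiency and the resulting construction.

\paragraph*{Related work}
For undirected trees, Demaine et al.~\cite{DDFHIOOUY15} decide \textsc{Token Sliding} in linear time.
Later work on the directed problem has addressed other graph classes.
Banerjee, Engels, and Hoang~\cite{BEH24} give algorithms for oriented cycles and cographs, and prove PSPACE-completeness for oriented split, bipartite, and bounded-treewidth graphs.
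Dirks and Vigny~\cite{DV25} study acyclic digraphs in terms of depth and treewidth.
We know of no proof of the polytree theorem other than the original one.

When tokens may be adjacent, the problem on undirected trees is known as unlabeled pebble motion.
Calvi, Le Bodic, McGuire, and Lam~\cite{CLML26} solve it optimally, in time linear in the input and output, using the same weights up to sign.
The general idea of assembling a global word from locally consistent words is familiar from the theory of traces; see Diekert and Vogler~\cite{DV89}.
Our proof does not rely on any of the cited results.

\section{Preliminaries}

\subsection{Graph notation}
A \emph{polytree} is a digraph $T=(V,A)$ obtained from a tree by giving each edge one direction.
Adjacency, independent sets, matchings, components, and subtrees all refer to the underlying tree.
An arc $(u,v)$ \emph{leaves} its \emph{tail} $u$ and \emph{enters} its \emph{head} $v$.
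We write $\Gamma^+(v)$ and $\Gamma^-(v)$ for the sets of arcs leaving and entering $v$, and $\Gamma(v)$ for their union.
For a statement $P$, the value $[P]$ is $1$ if $P$ holds and $0$ otherwise.

\subsection{Definition of the problem}
An instance of \textsc{Directed Token Sliding} on $T$ consists of two independent sets $\Is$ and $\It$ of equal size.
A \emph{reconfiguration sequence} of \emph{length} $\ell$ is a sequence of independent sets $\Is=I_0,I_1,\dots,I_\ell=\It$ in which each $I_i$ arises from $I_{i-1}$ by replacing some $u\in I_{i-1}$ with some $v\notin I_{i-1}$ such that $(u,v)\in A$.
The instance is a \emph{yes-instance} if such a sequence exists.

We represent a sequence, also in the output of our algorithm, by the arcs it uses.
A \emph{word} is a finite sequence of arcs, and its entries are called \emph{moves}.
A move along an arc of $\Gamma(v)$ is a \emph{move at $v$}.
To execute a word, give each vertex $v$ the initial \emph{load} $[v\in\Is]$, and let each move subtract $1$ from the load of its tail and add $1$ to that of its head.
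A vertex is \emph{occupied} when its load is $1$ and \emph{vacant} when its load is $0$.
Thus a word represents a reconfiguration sequence if and only if all loads stay in $\{0,1\}$, adjacent vertices are never occupied simultaneously, and each vertex $v$ ends with load $[v\in\It]$.

\section{Linear-time algorithm for polytrees}
We prove the main theorem of Ito et al.~\cite{IIKNOTW22} in the following form.

\begin{theorem}\label{thm:main}
\textsc{Directed Token Sliding} on a polytree $T=(V,A)$ can be decided in $\bigO{|V|}$ time.
For a yes-instance, all reconfiguration sequences have the same length $\ell$, and one of them can be constructed in $\bigO{|V|+\ell}$ time, which is $\bigO{|V|^2}$.
\end{theorem}

\subsection{The number of moves along an arc}
For $U\subseteq V$, put $b(U)\coloneqq |U\cap\Is|-|U\cap\It|$.
For an arc $e$, let $C_e$ be the vertex set of the component of $T-e$ containing the tail of $e$, and put $w(e)\coloneqq b(C_e)$.

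\begin{lemma}\label{lem:count}
Every reconfiguration sequence has exactly $w(e)$ moves along each arc $e$.
Moreover, in any instance, every vertex $v$ satisfies
\begin{equation}\label{eq:flow}
[v\in\Is]+\sum_{e\in\Gamma^-(v)}w(e)-\sum_{e\in\Gamma^+(v)}w(e)=[v\in\It].
\end{equation}
\end{lemma}
\begin{proof}
The number of tokens in $C_e$ drops by one with each move along $e$ and is unaffected by other moves.
This gives the first claim.
Since $b(V)=0$, the component of $T-v$ attached to $v$ by an arc $e$ has $b$-value $w(e)$ if $e$ enters $v$, and $-w(e)$ if $e$ leaves $v$.
These values and $b(\{v\})$ add up to $b(V)=0$, which is~\eqref{eq:flow}.
\end{proof}

Call an arc $e$ \emph{active} if $w(e)>0$, and call a vertex \emph{active} if it is an endpoint of an active arc.

\subsection{Necessary and sufficient conditions}
Consider a reconfiguration sequence.
By Lemma~\ref{lem:count}, $w$ is nonnegative, and the active arcs and vertices are exactly those involved in some move.
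Let $u\in\Is$.
Until the first move at $u$, this vertex stays occupied, so its neighbors stay vacant and there is no move at any of them.
Hence, if $u$ is inactive, so are its neighbors.
If $u$ is active, the first move at $u$ is along an arc $(u,v)$, and it is also the first move at $v$.
The arcs obtained in this way form a matching $F$, because a vertex has only one first move.

Symmetrically, the last move at an active vertex of $\It$ enters that vertex and is the last move at both of its endpoints.
These arcs form a matching $L$.
If an arc $e\in F\cap L$ is used only once, then this move is both first and last at each endpoint, so no other active arc meets $e$.
We have proved the only-if part of the following characterization.

\begin{lemma}\label{lem:char}
An instance is a yes-instance if and only if there are matchings $F$ and $L$ of active arcs such that the following conditions hold:
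\begin{description}
\item[{\rm (C1)}] $w(e)\ge 0$ for every arc $e$;
\item[{\rm (C2)}] no inactive vertex of $\Is$ has an active neighbor;
\item[{\rm (C3)}] the tails of the arcs in $F$ are exactly the active vertices of $\Is$;
\item[{\rm (C4)}] the heads of the arcs in $L$ are exactly the active vertices of $\It$;
\item[{\rm (C5)}] if $e\in F\cap L$ and $w(e)=1$, then no other active arc shares an endpoint with $e$.
\end{description}
\end{lemma}

For the if part, assume (C1)--(C5).
We first order the moves at a single vertex.

\begin{lemma}\label{lem:local}
For each vertex $v$, there is a word $W_v$, consisting of $w(e)$ copies of each $e\in\Gamma(v)$, with the following properties:
\begin{description}
\item[{\rm (a)}] the load of $v$ stays in $\{0,1\}$ and ends at $[v\in\It]$;
\item[{\rm (b)}] $W_v$ begins with the arc of $F$ at $v$, if there is one, and ends with the arc of $L$ at $v$, if there is one.
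\end{description}
\end{lemma}
\begin{proof}
By~\eqref{eq:flow}, we can list the entering and leaving copies alternately so that (a) holds.
If there is at most one move, then (b) holds as well, since the arcs of $F\cup L$ are active.

Suppose that there are at least two moves.
The first move leaves $v$ if and only if $v\in\Is$.
The same is true of an arc of $F$ at $v$, because its tail is in $\Is$ and its head therefore is not.
Likewise, the last move and an arc of $L$ at $v$ each enter $v$ if and only if $v\in\It$.
If one arc $e$ is required at both ends, then $w(e)\ge2$ by (C5), so two copies are available.
Hence we obtain (b) by permuting the entering moves among themselves and the leaving moves among themselves, which preserves (a).
\end{proof}

Fix these words.
A \emph{schedule} for $U\subseteq V$ is a word such that
\begin{itemize}
\item every move has an endpoint in $U$,
\item for each $v\in U$, the subsequence of moves at $v$ is $W_v$, and
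\item no two adjacent vertices of $U$ are ever occupied simultaneously.
\end{itemize}
Nothing is required of the loads outside $U$.

\begin{lemma}\label{lem:merge}
Let $U$ and $U'$ be the vertex sets of disjoint subtrees, and let $e=(u,v)$ be an arc with $u\in U$ and $v\in U'$.
If $U$ and $U'$ have schedules, then so does $U\cup U'$.
\end{lemma}
\begin{proof}
Let $m\coloneqq w(e)\ge0$.
Split the schedules $X$ for $U$ and $Y$ for $U'$ at the copies of $e$:
\[
X=X_0\,e\,X_1\,e\cdots e\,X_m,\qquad Y=Y_0\,e\,Y_1\,e\cdots e\,Y_m.
\]
Since $e$ is the only arc between $U$ and $U'$, no move of $X_i$ has an endpoint in $U'$, and no move of $Y_i$ has an endpoint in $U$.
So, if $Z_i$ is any interleaving of $X_i$ and $Y_i$, the word
\[
Z\coloneqq Z_0\,e\,Z_1\,e\cdots e\,Z_m
\]
acts on $U$ as $X$ does and on $U'$ as $Y$ does.
It remains to choose each $Z_i$ so that $u$ and $v$ are never both occupied.
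Whatever we choose,
\begin{equation}\label{eq:ends}
\text{$u$ and $v$ are not both occupied at the start of $Z_i$, nor at its end.}\tag{$\ast$}
\end{equation}
Indeed, $\Is$ and $\It$ are independent, $v$ is vacant just before each copy of $e$, and $u$ is vacant just after it.
Below, ``throughout'' a word includes the moments at its start and its end.

\smallskip
\emph{Case 1: $u$ is occupied throughout $X_i$.}
As $u$ is vacant just after each copy of $e$, we have $i=0$ and $u\in\Is$.
Also, $X_0$ has no move at $u$.
If $m=0$, then $u$ is inactive, and so is $v$ by (C2).
If $m>0$, then $W_u$ begins with $e$, so $e\in F$ by (C3) and (b), and hence $W_v$ begins with $e$ too.
Either way, $Y_0$ has no move at $v$.
Thus the loads of $u$ and $v$ are constant during $Z_0\coloneqq X_0Y_0$, and \eqref{eq:ends} suffices.

\smallskip
\emph{Case 2: $v$ is occupied throughout $Y_i$.}
Symmetrically, $i=m$, $v\in\It$, and $Y_m$ has no move at $v$.
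If $m=0$, then $v$ is an inactive vertex of $\Is$, so $u$ is inactive by (C2).
If $m>0$, then $e\in L$ by (C4) and (b), so $W_u$ ends with $e$.
Thus $X_m$ has no move at $u$, and $Z_m\coloneqq X_mY_m$ works by~\eqref{eq:ends}.

\smallskip
\emph{Case 3: neither of the above.}
Split $X_i=X_i'X_i''$ at its first moment with $u$ vacant, split $Y_i=Y_i'Y_i''$ at its last moment with $v$ vacant, and set
\[
Z_i\coloneqq X_i'\,Y_i'\,X_i''\,Y_i''.
\]
In this word, $u$ is vacant throughout $Y_i'$, and $v$ is vacant throughout $X_i''$.
If $X_i'$ is nonempty, then $u$ is occupied at the start of $Z_i$, so $v$ is vacant throughout $X_i'$ by~\eqref{eq:ends}.
If $Y_i''$ is nonempty, then $v$ is occupied at the end of $Z_i$, so $u$ is vacant throughout $Y_i''$ by~\eqref{eq:ends}.
\end{proof}

\begin{proof}[Proof of the if part of Lemma~\ref{lem:char}]
Each $W_v$ is a schedule for $\{v\}$.
Starting from these, apply Lemma~\ref{lem:merge} to the arcs of $T$ one by one, in any order.
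As $T$ is a polytree, each arc joins two different subtrees when its turn comes.
We end with a schedule for $V$, which represents a reconfiguration sequence by~(a).
\end{proof}

\subsection{Algorithms}
It remains to test the conditions of Lemma~\ref{lem:char} and to bound the cost of the merges.

\subsubsection{Checking the reconfigurability}
Root $T$ at any vertex $r$.
Up to sign, $w(e)$ is the $b$-value of the subtree below $e$.
Hence in $\bigO{|V|}$ time we can compute $w$, count the active arcs at each vertex, and check (C1) and (C2).

To find $F$ and $L$, encode them by giving each arc $e$ the label $([e\in F],[e\in L])\in\{0,1\}^2$.
Since $\Is$ and $\It$ are independent, $F$ and $L$ are matchings of active arcs satisfying (C3)--(C5) exactly when the following local constraints hold.
\begin{itemize}
\item The label of an arc $e$ has first coordinate $1$ only if $e$ is active with tail in $\Is$, and second coordinate $1$ only if $e$ is active with head in $\It$.
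It is $(1,1)$ only if $w(e)\ge2$ or $e$ meets no other active arc.
Let $K_e$ be the set of labels allowed for $e$.
\item The sum of the labels on $\Gamma(v)$ lies in $\{0,1\}^2$.
Its first coordinate is $1$ if $v$ is an active vertex of $\Is$, and its second coordinate is $1$ if $v$ is an active vertex of $\It$.
Let $D_v$ be the set of sums allowed for $v$.
\end{itemize}
Consider the labelings of the subtree rooted at $v$ that satisfy the constraints at all its arcs and at all its vertices other than $v$.
Let $S_v$ be the set of sums in $\{0,1\}^2$ that these labelings produce on the arcs between $v$ and its children.
If $e_c$ denotes the arc between $v$ and a child $c$, then
\[
S_v=\{0,1\}^2\cap\sum_{c\text{ child of }v}\bigl\{x\in K_{e_c}\bigm| x+s\in D_c\text{ for some }s\in S_c\bigr\},
\]
where $P+Q\coloneqq\{p+q\mid p\in P,\ q\in Q\}$ and the empty sum is $\{(0,0)\}$.
All vectors are nonnegative, so we may discard those outside $\{0,1\}^2$ after each addition.
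Each child therefore costs constant time.
The matchings exist if and only if $S_r\cap D_r\neq\emptyset$, and tracing the computation back from $r$ finds them.
The total time is $\bigO{|V|}$.

\subsubsection{Constructing a reconfiguration sequence}
By Lemma~\ref{lem:count}, every reconfiguration sequence of a yes-instance has length
\[
\ell=\sum_{e\in A}w(e)\le|\Is|\,|A|\le|V|^2.
\]
The words $W_v$ have total length $2\ell$, and given $F$ and $L$ we can write them down in $\bigO{|V|+\ell}$ time.
While doing so, we record the positions of the copies of each arc.
We store the current schedules as doubly linked lists, and every move of every $W_v$ keeps a pointer to its cell.

Consider the merge along $e=(u,v)$ in Lemma~\ref{lem:merge}.
Case~1 occurs exactly when $i=0$, $u\in\Is$, and $W_u$ is empty or begins with $e$; Case~2 is recognized symmetrically.
In Case~3, a nonempty $X_i'$ has $i=0$ and ends with the first move at $u$, and a nonempty $Y_i''$ has $i=m$ and begins with the last move at $v$.
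So the lists are cut only next to these two moves and the copies of $e$, all of which we reach through the stored pointers.
Relinking the pieces, and fusing corresponding copies of $e$ by redirecting one pointer each, takes $\bigO{w(e)+1}$ time.
Summing over the arcs gives $\bigO{|V|+\ell}$, and Theorem~\ref{thm:main} follows.\qed

\begin{thebibliography}{9}

\bibitem{BEH24}
N.~Banerjee, C.~Engels, and D.~A. Hoang.
Directed token sliding.
arXiv:2411.16149, 2024.

\bibitem{CLML26}
A.~Calvi, P.~Le Bodic, S.~McGuire, and E.~Lam.
Optimal unlabeled pebble motion on trees and its application to multi-agent path finding.
arXiv:2603.23503, 2026.

\bibitem{DDFHIOOUY15}
E.~D. Demaine, M.~L. Demaine, E.~Fox-Epstein, D.~A. Hoang, T.~Ito, H.~Ono, Y.~Otachi, R.~Uehara, and T.~Yamada.
Linear-time algorithm for sliding tokens on trees.
\emph{Theoretical Computer Science}, 600:132--142, 2015.

\bibitem{DV89}
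V.~Diekert and W.~Vogler.
On the synchronization of traces.
\emph{Mathematical Systems Theory}, 22:161--175, 1989.

\bibitem{DV25}
J.~Dirks and A.~Vigny.
Token sliding reconfiguration on DAGs.
In \emph{MFCS 2025}, LIPIcs 345, Article 41, 2025. arXiv:2504.10671.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
\emph{Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{IIKNOTW22}
T.~Ito, Y.~Iwamasa, Y.~Kobayashi, Y.~Nakahata, Y.~Otachi, M.~Takahashi, and K.~Wasa.
Independent set reconfiguration on directed graphs.
In \emph{MFCS 2022}, LIPIcs 241, pages 58:1--58:15, 2022. arXiv:2203.13435.

\end{thebibliography}
\end{document}
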